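\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\title[Non-conical sets of non-injectivity]{Hyperbolic Radon transforms; sets of non-injectivity need not be cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which hypersurfaces of centers fail to determine a compactly supported distribution from its integrals over the quadrics $(x-y)^TA(x-y)=t$. For spheres, the conjecture of Agranovsky and Quinto predicts that these hypersurfaces are cones. We prove that the prediction is false for hyperboloids. Whenever $A$ has at least fourteen eigenvalues of each sign, we construct an algebraic hypersurface, no open piece of which lies in a cone, and a nonzero compactly supported distribution of order one whose integrals vanish on all the hyperboloids centered on it. The construction combines a family of algebraic curves with H\"ormander's $L^2$ estimates. It also shows that the algebraic form of the conjecture for spheres is false over the complex numbers, and it connects the problem with Hilbert's fourteenth problem.
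\end{abstract}

\maketitle

\section{Introduction}

This paper concerns uniqueness for the Radon transform, $R$, over the quadrics
\[
\{y\in\rr^n:(x-y)^TA(x-y)=t\}.
\]
Here $A$ is a fixed invertible symmetric matrix, $t$ is free, and the center $x$ runs through a hypersurface, $S$. Spheres and ellipsoids arise in photoacoustic tomography, ultrasound and radar, and an indefinite $A$ gives hyperboloids. The basic question is which $S$ lose information about a compactly supported object.

In \cite{WHQ}, Webber, Holman and Quinto treat all signatures of $A$ together. They prove that the Bolker condition holds, for fixed $A$, exactly when the imaging region avoids the tangent planes of $S$. They describe the mirror point artifacts which appear otherwise, and they prove injectivity for spheroids centered on a cylinder. The singularities of the canonical relation are analyzed further in \cite{AFKNQ}. These works do not address which surfaces give a null space.

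For spheres, that question goes back to Lin and Pinkus \cite{LP}. In \cite{AQ1}, Agranovsky and Quinto prove that a set in the plane fails to be a set of injectivity exactly when it lies in the union of a Coxeter system of lines and a finite set. They conjecture that in $\rr^n$ every such set lies, apart from an algebraic set of codimension two, in a translate of the zero cone of a homogeneous harmonic polynomial. Among cones, only these harmonic cones fail \cite{AVZ}, so the substance of the conjecture is the existence of a vertex. The conjecture is proved for finitely supported distributions in \cite{AQ2}. In \cite{AK}, Ambartsoumian and Kuchment show that exceptional surfaces are ruled when the support is convex. In \cite{Ag}, Agranovsky shows that exceptional analytically ruled surfaces in $\rr^3$ without parallel rulings are unions of cones. For indefinite forms, the closest uniqueness results we know are those of Gr\"ochenig and Jaming \cite{GJ}, on measures carried by a quadric whose Fourier transforms vanish on hyperplanes.

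The facts which motivate the conjecture do not depend on the signature. For every $A$, exceptional sets lie in the zero set of a harmonic polynomial, closed surfaces are never exceptional, and harmonic cones always are (Proposition \ref{prop:basic}). One would therefore expect a cone theorem for the whole class of transforms in \cite{WHQ}. Our main result, Theorem \ref{thm:main}, shows that there is no such theorem. If $A$ has at least fourteen eigenvalues of each sign, then $R$ has a null space on an algebraic hypersurface whose tangent planes have no common point. To our knowledge, this is the first hypersurface of non-injectivity which is not made of cones, for any $A$. The null space does not come from cancellation between mirror points. Since all nondegenerate quadratic forms are equivalent over $\cc$, the example also shows that the polynomial identities attached to the spherical transform do not force a vertex (Corollary \ref{cor:alg}).

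The proof reduces to finding a compactly supported function whose Fourier transform solves a first order equation with polynomial coefficients. The obvious solutions have essential singularities. We cancel these with a function of the first integrals, modeled on the Baker--Akhiezer functions of algebraic curves \cite{Kr}, which we construct by H\"ormander's method of plurisubharmonic weights \cite{HoSCV}. The idea of looking for such an equation comes from the counterexamples of Roberts \cite{Ro} and Kuroda \cite{Ku} to Hilbert's fourteenth problem.

We do not settle the conjecture of \cite{AQ1}, which was posed for spheres with real centers. Also, our example is a smooth double layer on a linear subspace, and not a function. For spheres, radial convolution removes this distinction, but for hyperboloids that smoothing destroys compact support.

Section \ref{sect:defns} collects the tools from complex analysis. In section \ref{sect:theory}, we define the transform, state the main theorem, and reduce it to the first order equation. That equation is constructed and solved in section \ref{sect:construction}. Section \ref{sect:algebra} contains the algebraic consequences.

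\section{Definitions from complex analysis}\label{sect:defns}

We write $\Ec'(\rr^n)$ for the compactly supported distributions, and $\hat g(\xi)=\int e^{-iy\cdot\xi}g(y)\dd y$. The dot product is bilinear on $\cc^m$, and $|\cdot|$ is the Hermitian norm. The letter $C$ denotes constants which may change from line to line. By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{HoI}, an entire function $G$ is the Fourier transform of an element of $\Ec'$ if
\begin{equation}\label{PW}
|G(\xi)|\le C(1+|\xi|)^Ce^{C|\im\xi|}.
\end{equation}

We abbreviate plurisubharmonic to psh. Finite maxima, positive linear combinations, exponentials and holomorphic pullbacks of psh functions are psh. We also use three standard facts; see \cite{Kl} for background.
\begin{enumerate}[(P1)]
\item A function which is psh off a proper analytic subset, and locally bounded above near it, extends by upper limits to a psh function.
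\item If a monic polynomial has entire coefficients, the largest imaginary part of its roots is continuous and psh. Indeed, it is the logarithm of the spectral radius of $e^{-i\mathcal C}$, where $\mathcal C$ is the companion matrix \cite{Ve}.
\item If $U$ is psh on $\cc^m$, $U(\xi)\le C|\xi|$, and $U\le0$ on $\rr^m$, then $U(\xi)\le C|\im\xi|$. This is the Phragm\'en--Lindel\"of theorem applied to $w\mapsto U(\operatorname{Re}\xi+w\im\xi)$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 4.4.4]{HoSCV}}]\label{thm:H}
If $\varphi$ is continuous and psh on $\cc^m$, there is an entire function $\Phi$ with $\Phi(0)=1$ and $\int|\Phi|^2e^{-2\varphi}(1+|z|^2)^{-3m}<\infty$.
\end{theorem}

A function on $\cc^m=\rr^{2m}$ is \emph{semialgebraic} if its graph is a finite union of sets defined by polynomial equations and inequalities. For such weights the estimate holds pointwise.

\begin{lemma}\label{lem:H}
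If $\varphi$ is also semialgebraic, then $|\Phi(z)|\le C(1+|z|)^Le^{\varphi(z)}$ for some integer $L\ge0$.
\end{lemma}

\begin{proof}
For $T\ge0$, let $\delta(T)$ be the largest $\delta\in(0,1]$ such that $|\varphi(z')-\varphi(z)|\le1$ whenever $|z|\le T$ and $|z'-z|\le\delta$. It exists by uniform continuity, and it is nonincreasing in $T$. By the Tarski--Seidenberg theorem it is semialgebraic, and hence asymptotic to a multiple of a power of $T$ \cite[Appendix A.2]{HoII}. Thus $\delta(T)^{-1}\le C(1+T)^C$. The mean value inequality for $|\Phi|^2$ on the ball of radius $\delta(|z|)$ about $z$ gives
\[
|\Phi(z)|^2\le C\delta(|z|)^{-2m}(1+|z|)^{6m}e^{2\varphi(z)}.\qedhere
\]
\end{proof}

\section{Sets of non-injectivity for quadric Radon transforms}\label{sect:theory}

Let $A$ be a real invertible symmetric $n\times n$ matrix, and put
\[
Q(x)=x^TAx,\qquad \Box=\sum_{j,k}(A^{-1})_{jk}\partial_j\partial_k .
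\]
For $f\in\Ec'(\rr^n)$ we define
\begin{equation}\label{def:R}
Rf(x,t)=\int\delta\big(t-Q(x-y)\big)f(y)\dd y.
\end{equation}
That is, $Rf(x,\cdot)\in\Ec'(\rr)$ sends $\phi\in C^\infty(\rr)$ to $\langle f,\phi(Q(x-\cdot))\rangle$.

This is the transform of \cite{WHQ} with weight one, so that the measure on each quadric is invariant under the isometries of $Q$. The microlocal theorem of \cite{WHQ} allows any smooth weight, and is stated there for Euclidean surface measure. For spheres the two choices differ by a function of $t$. All our results refer to \eqref{def:R}.

\begin{definition}
A set $S\subset\rr^n$ is a \emph{set of injectivity} if $f=0$ is the only $f\in\Ec'(\rr^n)$ such that $Rf(x,\cdot)=0$ for all $x\in S$. An \emph{algebraic cone} is a set $x_0+h^{-1}(0)$, where $h\neq0$ is a homogeneous polynomial. It is \emph{harmonic} if $\Box h=0$.
\end{definition}

The next proposition is classical for spheres \cite{LP,AQ1,ABK}. We record it to show that the evidence for a cone theorem is the same in every signature.

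\begin{proposition}\label{prop:basic}
\begin{enumerate}[(a)]
\item A set of non-injectivity lies in the zero set of a nonzero polynomial annihilated by $\Box$.
\item The boundary of a bounded domain with smooth boundary is a set of injectivity.
\item A harmonic cone is not a set of injectivity.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f\ne0$. Since $R$ is a real operator, we may assume that $f$ is real. The moments of $Rf(x,\cdot)$ are the polynomials $m_k(x)=\langle f,Q(x-\cdot)^k\rangle$, and
\begin{equation}\label{chain}
\deg m_k\le2k,\qquad \Box m_{k+1}=2(k+1)(2k+n)\,m_k .
\end{equation}
Thus $Rf(x,\cdot)=0$ if and only if $m_k(x)=0$ for all $k$. The $m_k$ are not all zero, because $\sum i^km_k(x)/k!$ is $e^{iQ(x)}$ times the Fourier transform of $e^{iQ}f$ at $2Ax$. The first nonzero one, $m_\ell$, satisfies $\Box m_\ell=0$, which proves (a).

If all the $m_k$ vanish on $\partial\Omega$, then Green's formula gives
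\[
2(\ell+1)(2\ell+n)\int_\Omega m_\ell^2=\int_\Omega\big(m_\ell\,\Box m_{\ell+1}-m_{\ell+1}\,\Box m_\ell\big)=0,
\]
a contradiction. This proves (b).

For (c), let $h$ be harmonic of degree $j$, and take $f=h(A^{-1}\nabla)\delta_{x_0}$. Hobson's formula gives $\langle f,\phi(Q(x-\cdot))\rangle=2^jh(x-x_0)\phi^{(j)}(Q(x-x_0))$.
\end{proof}

For $A=I$, the conjecture of \cite{AQ1} says that each set of non-injectivity lies in the union of a harmonic cone and an algebraic set of dimension at most $n-2$. Our main theorem shows that this fails for hyperboloids, even if several arbitrary algebraic cones are allowed.

\begin{theorem}\label{thm:main}
Suppose that $A$ has at least $14$ positive and $14$ negative eigenvalues. Then there are a nonzero real $f\in\Ec'(\rr^n)$ of order one, a real polynomial $P\neq0$, and a smooth connected hypersurface $S\subset P^{-1}(0)$, disjoint from $\supp f$, with the following properties.
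\begin{enumerate}[(a)]
\item $Rf(x,\cdot)=0$ whenever $P(x)=0$.
\item If $S'\subset S$ is open and nonempty, the tangent planes at the points of $S'$ have no common point.
\end{enumerate}
In particular, $S$ is a set of non-injectivity which is not contained in any finite union of algebraic cones and algebraic sets of dimension at most $n-2$.
\end{theorem}

The proof rests on the next proposition, which is established in section \ref{sect:construction}. Let $\Gamma$ be the group of matrices $\epsilon=\operatorname{diag}(\epsilon_1,\dots,\epsilon_{14})$ with $\epsilon_j=\pm1$ and $\epsilon_1\epsilon_2\epsilon_3=1$. Each $\epsilon_j$ takes both signs on $\Gamma$, so $\sum_{\epsilon\in\Gamma}\epsilon=0$.

\begin{proposition}\label{prop:key}
There are real homogeneous polynomials $a=(a_1,\dots,a_{14})$ and $b\ne0$ on $\rr^{14}$, all of one degree $d\ge1$, and a nonzero $g\in C_c^\infty(\rr^{14})$, such that
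\begin{enumerate}[(i)]
\item $\dv a=0$ and $\xi\cdot a(\xi)=0$;
\item $a(\epsilon\xi)=(\det\epsilon)\,\epsilon a(\xi)$ and $b(\epsilon\xi)=(\det\epsilon)\,b(\xi)$ for $\epsilon\in\Gamma$;
\item $a\cdot\nabla\hat g=-ib\,\hat g$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After a real linear change of variables, $Q=u\cdot v+Q_1(w)$, with $u,v\in\rr^{14}$ and $w\in\rr^{n-28}$. Recall that $Rf(x,\cdot)=0$ if and only if $\langle f,e^{isQ(x-\cdot)}\rangle=0$ for all real $s$. This exponential factors. So an example $(f,S)$ in $\rr^{28}$ gives the example $(f\otimes f_1,\,S\times\rr^{n-28})$ in $\rr^n$, for any nonzero real $f_1\in C_c^\infty$. We may therefore assume that $n=28$, $x=(u,v)$, and $Q=u\cdot v$.

Write $y=(y',y'')$. Let $g_j=a_j(-i\nabla)g$, so that $\hat g_j=a_j\hat g$, and define
\begin{equation}\label{def:fP}
f(y',y'')=\sum_{j=1}^{14}g_j(y')\,\partial_j\delta(y''),\qquad P(u,v)=u\cdot a(v)-b(v).
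\end{equation}
Since $b\hat g\neq0$, (iii) shows that $a\ne0$. Hence $f\ne0$. We have
\begin{align*}
\langle f,e^{isQ(x-\cdot)}\rangle
&=is\sum_j\int g_j(y')(u_j-y'_j)\,e^{is(u-y')\cdot v}\dd y'\\
&=is\,e^{isu\cdot v}\big[(u\cdot a)\hat g-i\dv(a\hat g)\big](sv).
\end{align*}
By (i) and (iii), $\dv(a\hat g)=-ib\hat g$. As $a$ and $b$ have the same degree, it follows that
\begin{equation}\label{formula}
\langle f,e^{isQ(x-\cdot)}\rangle=i\,s^{d+1}e^{isu\cdot v}\,\hat g(sv)\,P(u,v).
\end{equation}
This proves (a). The real and imaginary parts of $f$ also satisfy (a), and one of them is nonzero.

Let $\Sigma=\{(u,v):P(u,v)=0,\ a(v)\ne0\}$. This is a nonempty smooth hypersurface, because $\nabla_uP=a(v)$. It misses the subspace $\{v=0\}$, which contains $\supp f$. Let $S$ be a component of $\Sigma$.

Suppose that (b) fails. Then, for some $x_0$,
\begin{equation}\label{vertex}
(x-x_0)\cdot\nabla P(x)=0
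\end{equation}
on a nonempty open subset of $\Sigma$. The rational map
\[
(u,v)\mapsto\big(u-P(u,v)\,a(v)/|a(v)|^2,\ v\big)
\]
is a retraction of $\{a(v)\ne0\}$ onto $\Sigma$. Composing it with the left side of \eqref{vertex} gives a rational function which vanishes on a nonempty open set. So \eqref{vertex} holds on all of $\Sigma$.

The points $x_0$ for which \eqref{vertex} holds on $\Sigma$ form a convex set. By (ii), $P(\epsilon u,\epsilon v)=\pm P(u,v)$, so this set is invariant under $\Gamma$. Averaging over $\Gamma$, we may take $x_0=0$. But
\[
x\cdot\nabla P=(d+1)\,u\cdot a(v)-d\,b(v)=(d+1)P+b(v).
\]
Thus $b(v)=0$ whenever $a(v)\ne0$, and so $b=0$. This contradiction proves (b).

If the last assertion failed, then by Baire's theorem some real homogeneous polynomial $h(x-x_0)\neq0$ would vanish on a nonempty open subset of $S$. Choose $h$ of least degree with this property. Then $\nabla h\ne0$ on a smaller open subset, and Euler's identity shows that the tangent planes there contain $x_0$. This contradicts (b).
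\end{proof}

\subsection{Mirror points and families of quadrics}

The familiar null distributions are odd under a reflection, so that the contributions from mirror points cancel. By \cite[section 3.1]{WHQ}, two points which are mirror images for the center $x$ differ by a multiple of $A^{-1}\nu$, where $\nu$ is the normal to $S$ at $x$. In our example
\[
A^{-1}\nabla P=2\,(\nabla_vP,\ a(v)),
\]
and $a(v)\ne0$ on $S$, whereas $\supp f\subset\{y''=0\}$. So no two distinct points of $\supp f$ are mirror images, for any center on $S$.

\begin{remark}
In \cite{WHQ}, the matrix $A$ may vary over a manifold. The same $f$ and $S$ work simultaneously for all the forms $Q_\lambda=u\cdot v+\lambda\,v\cdot v$, $\lambda\in\rr$. Indeed, replacing $Q$ by $Q_\lambda$ multiplies \eqref{formula} by $e^{is\lambda v\cdot v}$ and adds a multiple of $v\cdot a(sv)$, which is zero by (i).
\end{remark}

\section{Construction of the null distribution}\label{sect:construction}

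In this section we prove Proposition \ref{prop:key}. For $\xi\in\cc^{14}$, let
\[
q=\xi\cdot\xi,\qquad \alpha=\xi_1\xi_2\xi_3,\qquad \rho=\alpha/q.
\]
The function $\rho$ is homogeneous of degree one, and it is real and smooth on $\rr^{14}\setminus0$. We will choose $a$ with thirteen first integrals $Z=(Z_1,\dots,Z_{13})$ and put $b=a\cdot\nabla\rho$. Then $e^{-i\rho}\Phi(Z)$ solves equation (iii) for every holomorphic $\Phi$. The difficulty is the essential singularity of $e^{-i\rho}$ on the complex cone $q=0$. We arrange that $\rho$ is not a first integral, but is well approximated by one wherever $\rho$ is large.

\subsection{The vector field}

Define
\[
\beta=q\,\xi_3^2,\qquad \gamma=q^5\xi_4^2,\qquad \kappa_j=q^{2j-1}\xi_{j+4}^2\quad(1\le j\le10).
\]
These have degrees $4$, $12$ and $4j$. With $\tau$ an auxiliary variable, let
\begin{gather*}
J(\tau)=\tau^3+\tfrac14\beta\tau^2+\tfrac5{32}\beta^2\tau+\gamma,\qquad K(\tau)=\sum_{j=1}^{10}\kappa_j\tau^{10-j},\\
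F(\tau)=(\tau-\beta)J(\tau)^4+\big(q^4(\tau-\beta)-\alpha^4\big)K(\tau).
\end{gather*}
Since $(1-t)(1+\frac14t+\frac5{32}t^2)^4=1+O(t^3)$, and the second term of $F$ has degree $10$ in $\tau$, we can write
\begin{equation}\label{def:c}
F(\tau)=\tau^{13}+\sum_{j=3}^{13}c_j\tau^{13-j}.
\end{equation}
If $\tau$ is given degree $4$, then $F$ is homogeneous of degree $52$. Also $F\equiv\tau^{13}$ modulo $q$. Hence \emph{each $c_j$ is a real homogeneous polynomial in $\xi$, of degree $4j$, which is divisible by $q$.}

Next, put
\[
X=\rho^4+\beta,\qquad Y=\rho\,J(X).
\]
Then $q^4X$ and $q^{13}Y$ are real homogeneous polynomials. The factor multiplying $K$ in $F$ equals $q^4(\tau-X)$, and therefore
\begin{equation}\label{curve}
Y^4=F(X).
\end{equation}
Our first integrals are the components of the holomorphic map
\[
Z=(q,X,Y,c_3,\dots,c_{12}):\{q\ne0\}\to\cc^{13}.
\]

\begin{lemma}\label{lem:indep}
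The Jacobian determinant of $(Z,\rho)$ is not identically zero.
\end{lemma}

\begin{proof}
Consider the field generated over $\cc$ by $\rho$ and the components of $Z$. By \eqref{curve} it contains $c_{13}$. It contains $\alpha=q\rho$ and $\beta=X-\rho^4$, and it contains $\gamma$ because $J(X)=Y/\rho$. So it contains the coefficients of $J$ and $F$, and those of
\[
K(\tau)=\frac{F(\tau)-(\tau-\beta)J(\tau)^4}{q^4(\tau-X)}.
\]
It therefore contains $\xi_3^2,\dots,\xi_{14}^2$, and then also $\xi_1^2+\xi_2^2$ and $\xi_1^2\xi_2^2$. Thus it has transcendence degree $14$, and its fourteen generators are algebraically independent.
\end{proof}

Define the vector field $a$ and the function $b$ by
\begin{equation}\label{def:a}
a\cdot\nabla\phi=q\,\det\frac{\partial(q,\ q^4X,\ q^{13}Y,\ c_3,\dots,c_{12},\ \phi)}{\partial(\xi_1,\dots,\xi_{14})},\qquad b=a\cdot\nabla\rho .
\end{equation}
The $a_j$ are real homogeneous polynomials of one degree $d\ge1$. The operator $a\cdot\nabla$ annihilates the components of $Z$, and in particular $\xi\cdot a=0$. The function $b=(a/q)\cdot\nabla\alpha$ is a real homogeneous polynomial of degree $d$. It equals $q^{18}$ times the determinant in Lemma \ref{lem:indep}, so $b\ne0$.

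The field $a/q$ is a row of cofactors of a Jacobian matrix, and hence is divergence free. Since it annihilates $q$, we get $\dv a=0$. Finally, $Z$ and $\rho$ are invariant under $\Gamma$, so the chain rule in \eqref{def:a} gives the transformation laws in (ii). This proves (i) and (ii) of Proposition \ref{prop:key}.

\subsection{A plurisubharmonic weight}

We now use $z=(q,X,Y,c_3,\dots,c_{12})$ as independent coordinates on $\cc^{13}$. In agreement with \eqref{curve}, we let $c_{13}$ be the polynomial
\[
c_{13}=Y^4-X^{13}-\sum_{j=3}^{12}c_jX^{13-j}.
\]
Define
\[
N=\max\Big(|q|^{1/2},\ \max_{3\le j\le13}|c_j|^{1/(4j)}\Big),\qquad r=|X|^{1/4},\qquad\sigma=Y/X^3 .
\]
Both $\log N$ and $\log r$ are psh, and $r=N=0$ only at $z=0$. If $r\ge N$, then $|Y|^4\le12\,r^{52}$. Therefore
\begin{equation}\label{sigma}
|\sigma|\le2r\qquad\text{if } r\ge N \text{ and } z\ne0.
\end{equation}

For fixed $c_j$, the curve $Y^4=F(X)$ has one point at infinity, where $1/\sigma$ is a local parameter. A Baker--Akhiezer function behaves there like $e^{i\sigma}$, and this is the behavior we need for $\Phi$. So our weight will contain the term $-\im\sigma$ where $r/N$ is large. It must also vanish on the image of the real points, and we deal with this requirement first.

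\begin{lemma}\label{lem:inner}
There are a continuous semialgebraic psh function $\psi\ge0$ on $\cc^{13}$ and constants $C_1,M_0\ge1$ such that
\begin{enumerate}[(a)]
\item $\psi=0$ and $r<M_0N$ at the points $Z(\xi)$ with $\xi\in\rr^{14}\setminus0$;
\item $\psi\le C_1\max(r,N)^{1/54}N^{53/54}$;
\item $\psi\ge N/2$ wherever $r\ge M_0N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(p,\ell)$ be one of the pairs $(c_j,2j)$, $3\le j\le13$, or the pair $(q^{106}X,108)$. In each case $p\circ Z$ is a real homogeneous polynomial of degree $2\ell$, so $|p\circ Z|\le Cq^\ell$ on $\rr^{14}$. For $\mu>0$, consider the equation in $H$
\begin{equation}\label{roots}
\prod_{k=1}^{\ell}\big(H^2-k^2\mu q\big)=p .
\end{equation}
The polynomial $\prod_k(H^2-k^2)$ has simple real roots, and they remain real when a small real constant is subtracted. By scaling, we can fix $\mu$ so large that all roots of \eqref{roots} are real at every $Z(\xi)$ with $\xi\in\rr^{14}\setminus0$.

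Let $\Lambda_p(z)\geq0$ be the largest imaginary part of a root of \eqref{roots}. It is semialgebraic, and by (P2) it is continuous and psh. The usual bound for the roots of a monic polynomial gives
\[
\Lambda_p\le C\max\big(|q|^{1/2},|p|^{1/(2\ell)}\big).
\]
Since $2\ell\ge4$, the equation $H^{2\ell}=p$ has a root with $\im H\ge|p|^{1/(2\ell)}/\sqrt2$. By scaling and continuity of roots, there is $M>1$ such that, for all twelve pairs,
\begin{equation}\label{lower}
\Lambda_p\ge\tfrac12|p|^{1/(2\ell)}\qquad\text{if }|p|^{1/(2\ell)}\ge M|q|^{1/2}.
\end{equation}

Put $\psi=\max_p\Lambda_p$. Choose $M_0\ge M^{108}$ so large that $|X|<M_0^4q^2$ for real $\xi\ne0$. Then (a) holds. Part (b) follows from the upper bound for $\Lambda_p$ and the identity
\[
|q^{106}X|^{1/216}=r^{1/54}\big(|q|^{1/2}\big)^{53/54}.
\]
To prove (c), we may assume that $N>0$. If $N\ge M|q|^{1/2}$, then $N=|c_j|^{1/(4j)}$ for some $j$, and \eqref{lower} applies with $p=c_j$. If $N<M|q|^{1/2}$ and $r\ge M^{108}N$, then
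\[
|q^{106}X|^{1/216}\ge M^2N^{1/54}(N/M)^{53/54}\ge MN\ge M|q|^{1/2},
\]
and \eqref{lower} applies with $p=q^{106}X$.
\end{proof}

The function
\[
\chi=r^{1/53}N^{52/53}
\]
is psh, being the exponential of a psh function. It grows slightly faster in $r/N$ than the bound for $\psi$, and this allows us to patch the two regimes together.

\begin{lemma}\label{lem:glue}
There are a continuous semialgebraic psh function $\varphi$ on $\cc^{13}$ and constants $B_0,B_1>0$, $M_1>M_0$, such that $|\varphi|\le C\max(r,N)$ and, for $z\neq0$,
\[
\varphi=B_0\psi\quad\text{if }r\le M_0N,\qquad\qquad\varphi=B_1\chi-\im\sigma\quad\text{if }r\ge M_1N .
\]
\end{lemma}

\begin{proof}
Choose $M_1>M_0$ with $M_1^{1/53}\ge8C_1M_0^{1/53}M_1^{1/54}$. Then choose $B_1>4M_1$, and let $B_0=4B_1M_0^{1/53}$. Put $\varphi_0=B_0\psi$ and $\varphi_1=B_1\chi-\im\sigma$. The function $\varphi_1$ is psh where $X\ne0$.

Let $z\ne0$. If $r=M_0N$, then \eqref{sigma} and Lemma \ref{lem:inner}(c) give
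\[
\varphi_1\le\big(B_1M_0^{1/53}+2M_0\big)N<2B_1M_0^{1/53}N\le\varphi_0 .
\]
If $r=M_1N$, then \eqref{sigma} and Lemma \ref{lem:inner}(b) give
\[
\varphi_0\le\tfrac12B_1M_1^{1/53}N<\big(B_1M_1^{1/53}-2M_1\big)N\le\varphi_1 .
\]
Define $\varphi$ to be $\varphi_0$ where $r\le M_0N$, to be $\max(\varphi_0,\varphi_1)$ where $M_0N\le r\le M_1N$, and to be $\varphi_1$ where $r\ge M_1N$. The strict inequalities show that $\varphi$ is continuous and psh on $\cc^{13}\setminus0$. It is semialgebraic, and $|\varphi|\le C\max(r,N)$. So it extends continuously by $\varphi(0)=0$, and the extension is psh by (P1).
\end{proof}

We next show that this weight cancels the pole of $\rho$. It is here that we use the divisibility of the $c_j$ by $q$.

\begin{lemma}\label{lem:PL}
If $q(\xi)\ne0$, then $\varphi(Z(\xi))+\im\rho(\xi)\le C|\im\xi|$.
\end{lemma}

\begin{proof}
The function $U=\varphi\circ Z+\im\rho$ is psh on $\{q\ne0\}$. We first prove that $U\le C|\xi|$. Below, $r$, $N$, $\chi$ and $\sigma$ are evaluated at $Z(\xi)$.

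Let $\theta=|q(\xi)|/|\xi|^2\in(0,1]$. Since $q$ divides $c_j$, we have $|c_j|\le C\theta|\xi|^{4j}$. Also $|\rho|\le|\xi|/\theta$, $|\beta|\le|\xi|^4$ and $|\gamma|\le|\xi|^{12}$. Hence
\begin{equation}\label{small}
N\le C\theta^{1/52}|\xi|,\qquad r\le C\theta^{-1}|\xi|,\qquad\text{and so}\qquad\chi\le C|\xi| .
\end{equation}
Moreover, $\rho^4=X-\beta$ gives $|\rho|\le r+|\xi|$.

If $r\le\max(M_1N,|\xi|)$, then $r$, $N$ and $|\rho|$ are all at most $C|\xi|$, and hence $U\le C|\xi|$. Otherwise $U=B_1\chi+\im(\rho-\sigma)$ and $r>|\xi|$. In this case $\sigma=\rho J(X)/X^3$ gives
\[
|\sigma-\rho|=|\rho|\,\Big|\frac{\beta}{4X}+\frac{5\beta^2}{32X^2}+\frac{\gamma}{X^3}\Big|\le Cr\Big(\frac{|\xi|}{r}\Big)^4\le C|\xi| .
\]
Together with \eqref{small}, this again gives $U\le C|\xi|$.

By (P1), $U$ extends to a psh function on $\cc^{14}$ with the same bound. For real $\xi\ne0$, Lemma \ref{lem:inner}(a) gives $\varphi(Z(\xi))=0$, and $\rho(\xi)$ is real. Thus $U\le0$ on $\rr^{14}$, and (P3) finishes the proof.
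\end{proof}

\subsection{The compactly supported solution}

\begin{proof}[Proof of Proposition \ref{prop:key}]
It remains to construct $g$. By Theorem \ref{thm:H} and Lemma \ref{lem:H}, there is a nonzero entire function $\Phi$ on $\cc^{13}$ with $|\Phi(z)|\le C(1+|z|)^Le^{\varphi(z)}$. On $\{q\ne0\}$, define
\[
G=q^{13L}\,e^{-i\rho}\,(\Phi\circ Z).
\]
The components of $q^{13}Z$ are polynomials, so $|q|^{13}(1+|Z|)$ has polynomial growth. Since $|e^{-i\rho}|=e^{\im\rho}$, Lemma \ref{lem:PL} shows that $G$ satisfies \eqref{PW} on $\{q\ne0\}$. By Riemann's extension theorem, $G$ is entire and satisfies \eqref{PW} everywhere. So $G=\hat g_0$ for some $g_0\in\Ec'(\rr^{14})$.

By Lemma \ref{lem:indep}, the image of $Z$ has interior points, and hence $G\ne0$. Since $a\cdot\nabla$ annihilates the components of $Z$ and $a\cdot\nabla\rho=b$, we have $a\cdot\nabla G=-ibG$.

Finally, let $g=g_0*\eta$, where $\eta\in C_c^\infty(\rr^{14})$ is radial and nonzero. Then $g\in C_c^\infty$ and $\hat g=G\hat\eta\ne0$. Since $\hat\eta$ is radial and $\xi\cdot a=0$, we have $a\cdot\nabla\hat\eta=0$. Thus $\hat g$ satisfies (iii).
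\end{proof}

\begin{remark}
The result has a simple meaning for the classical Radon transform, $\mathcal Rg(\omega,p)$. Equation (iii) says that $\mathcal Rg(\omega,p+\rho(\omega))$ is constant as $\omega$ moves along an integral curve of $a$ on the unit sphere. So the projections of $g$ in these directions are translates of one another. A cone would result if one translation of $g$ accounted for all of these shifts. In our example no translation does.
\end{remark}

\section{Algebraic consequences}\label{sect:algebra}

For spheres, the hypersurfaces on which $Rf$ vanishes are given by the common factors of the polynomials $m_k$ in \eqref{chain}; see \cite{AQ1,Ag}. One might hope to show from \eqref{chain} alone that such a factor is homogeneous about some point. This is false over $\cc$.

\begin{corollary}\label{cor:alg}
There are complex polynomials $m_0,m_1,\dots$ in $28$ variables, not all zero, which satisfy \eqref{chain} with $\Box$ equal to the Laplacian, and which have a common irreducible factor that is not homogeneous about any point of $\cc^{28}$.
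\end{corollary}

\begin{proof}
Take $f$ and $P$ as in \eqref{def:fP}. Expanding \eqref{formula} in powers of $s$ shows that $P$ divides every $m_k$. Write $P=e(v)P_0$, where $e$ is a real greatest common divisor of $a_1,\dots,a_{14},b$. Then $P_0$ is real, and it is irreducible over $\cc$ because it has degree one in $u$ with coprime coefficients. On $\Sigma$ we have $e\ne0$, $P_0=0$ and $\nabla P=e\nabla P_0$.

If $P_0$ were homogeneous about $x_0\in\cc^{28}$, then the real part of Euler's identity would give \eqref{vertex} on $\Sigma$ with the point $\operatorname{Re}x_0$. This contradicts Theorem \ref{thm:main}(b). Finally, a complex linear change of variables takes $Q$ to $\sum x_j^2$ and $\Box$ to the Laplacian.
\end{proof}

Thus an argument which uses only \eqref{chain} and divisibility, and is valid over $\cc$, cannot prove the conjecture of \cite{AQ1}.

The second consequence explains the link with Hilbert's fourteenth problem. Counterexamples to that problem have been known since Nagata \cite{Na}. The point here is that a null distribution of the form \eqref{def:fP} on a surface without a vertex produces one. The degree count in the proof follows Roberts \cite{Ro}.

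\begin{corollary}
The kernel of the derivation $D=a\cdot\nabla_\xi+b\,\partial_T$ of $\cc[\xi,T]$ is not finitely generated.
\end{corollary}

\begin{proof}
The derivation is homogeneous, so its kernel is graded. It annihilates $e^{iT}\hat g(\xi)$, and hence each homogeneous term in the Taylor series of this function. If $\hat g$ vanishes to order exactly $\ell$ at the origin, then the term of total degree $\ell+k$ has degree $k$ in $T$.

Suppose that a homogeneous element of the kernel has total degree $k\ge1$ and also degree $k$ in $T$. Since $\partial_T$ commutes with $D$, differentiating $k-1$ times gives an element $T-y_0\cdot\xi$ of the kernel. Then $b=y_0\cdot a$, and we may take $y_0$ real. This makes $P$ homogeneous about $(y_0,0)$, contrary to Theorem \ref{thm:main}(b).

So, if there were finitely many homogeneous generators, each would satisfy $\deg_T\le\vartheta\deg$ for a fixed $\vartheta<1$. The same inequality would then hold for every homogeneous element of the kernel. But $k\le\vartheta(\ell+k)$ fails for large $k$.
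\end{proof}

\section{Conclusions and further work}

We have shown that the hypersurfaces of non-injectivity for Radon transforms over quadrics are not always cones. The description conjectured for spheres in \cite{AQ1} therefore does not extend to the hyperboloids of \cite{WHQ} on $\Ec'(\rr^n)$, and its algebraic form fails over $\cc$. The null distributions we found involve no mirror points. They come from a function whose projections repeat, up to nonlinear shifts, along curves of directions.

Three questions are left open here. The first is whether there is a non-conical example with $f\in L^2_c$. The second is the least possible dimension. We have not tried to optimize the number fourteen, but the method needs a null subspace of large dimension, and it says nothing about hyperboloids in $\rr^3$. The third is the original conjecture for spheres, where Corollary \ref{cor:alg} shows that a proof must go beyond the complex algebra of the polynomials $m_k$.

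\end{document}
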